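# Survival of killed branching Brownian motion along the whole critical curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris, Hesse and Kyprianou studied the survival probability of branching Brownian motion in a strip whose width decreases to the critical value, with the drift fixed. We prove a non-asymptotic formula that holds for every offspring law with finite mean. Its error is of optimal order and is uniform in the drift and in the law. It also corrects their constant for non-binary branching. We then treat the remaining near-critical regime, in which the drift approaches its critical value. There we obtain an exact crossover between the strip and the half-line, and show that it holds if and only if $\mathbb E[A\log_+^3A]<\infty$, where $A$ is the offspring number. For all other laws we determine the logarithmic asymptotics, which show a phase transition governed by zeros of Bessel functions.

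## 1. Introduction

### 1.1 Setting

Particles move as Brownian motions with drift $-\mu\le0$ and are killed on leaving $(0,K)$, where $K\le\infty$. At rate $\beta$ each particle is replaced by a random number $A$ of offspring. Our only standing assumption is $1<m:=\mathbb EA<\infty$. By Brownian scaling we normalise $(m-1)\beta=1/2$.

Let $p(x)=p_{\mu,K}(x)$ be the probability that the process started from one particle at $x$ survives forever. We work in the survival region [9, 10]:
$$0\le\mu<1,\qquad K>K_0:=\pi/\omega,\qquad \omega:=\sqrt{1-\mu^2}.$$
Put
$$\delta=K-K_0,\qquad \Lambda=\omega^2-\pi^2/K^2 .$$
The mean population grows at rate $\Lambda/2$, so near-criticality means $\Lambda\to0$. Along subsequences this happens in one of two ways:

* **(I)** $\delta\to0$, with $\mu$ arbitrary;
* **(II)** $\mu\to1$, with $\delta$ bounded away from $0$ and possibly infinite.

### 1.2 Previous results

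**Fixed drift.** Harris, Hesse and Kyprianou [9, Theorem 3] assume $\mathbb E[A\log_+A]<\infty$ and fix $\mu$. They state that, as $K\downarrow K_0$,
$$p(x)\sim \delta\,\frac{(K_0^2\mu^2+\pi^2)(K_0^2\mu^2+9\pi^2)}{12(m-1)\beta\,\pi K_0^3(e^{\mu K_0}+1)}\;e^{\mu x}\sin(\pi x/K_0).\tag{1.1}$$
They also show that, on a fixed time interval, the process conditioned on survival converges to a process with a spine [9, Theorem 4].

**The half-line.** For $K=\infty$ and binary branching, Berestycki, Berestycki and Schweinsberg [2] proved that, as $\mu\uparrow1$, $p(K_0+\cdot)$ converges to an unspecified translate of the critical travelling wave. They also proved that $p(x)\sim CK_0e^{-\mu(K_0-x)}\sin(\omega x)$ when $K_0-x\to\infty$. This confirmed predictions of Derrida and Simon [7]. Related unpublished work of Aïdékon and Harris is described in [9].

For branching random walks, the analogue of $-\log p(x)\sim\pi/\omega$ is due to Gantert, Hu and Shi [8]. See also Bérard and Gouéré [1] and Mallein [11]. All these results assume more than a finite mean.

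To my knowledge, no results were available for finite strips with $\mu\to1$, or for offspring laws that only have a finite mean.

### 1.3 New results

Let $G$ be the generating function of $A$. For $0\le s\le1$ define
$$g(s)=2\beta\,\frac{G(1-s)-1+ms}{s}=2\beta\sum_{j\ge1}\mathbb P(A>j)\bigl(1-(1-s)^j\bigr).$$
Extend $g$ beyond $1$ by its tangent line. Then $g$ is a concave increasing bijection of $[0,\infty)$, and is $C^1$ on $(0,\infty)$. The survival probability $\rho$ of the process without killing satisfies $g(\rho)=1$.

**Theorem 1 (regime I, every law).** *For $K<\infty$ let $\psi(x)=e^{\mu x}\sin(\pi x/K)$, and let $c>0$ be the unique solution of*
$$\frac2K\int_0^K g\bigl(c\,\psi(x)\bigr)\sin^2(\pi x/K)\,dx=\Lambda .\tag{1.2}$$
*There are absolute constants $\delta_*,C>0$ such that, for every offspring law with $1<m<\infty$, every $\mu\in[0,1)$ and every $0<\delta\le\delta_*$,*
$$e^{-C\delta}\le \frac{p(x)}{c\,\psi(x)}\le e^{C\delta}\qquad\text{for all }x\in(0,K).$$

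The order $\delta$ of the error cannot be improved (see the end of Section 3).

**Corollary 2.**

*(a) If $\mathbb EA^2<\infty$, then as $\delta\to0$, uniformly in $\mu\in[0,1)$,*
$$c\sim\delta\,\frac{(K_0^2\mu^2+\pi^2)(K_0^2\mu^2+9\pi^2)}{6\beta\,\mathbb E[A(A-1)]\,\pi K_0^3(e^{\mu K_0}+1)} .$$

*(b) If $\mathbb P(A>n)\sim bn^{-1-\alpha}$ with $b>0$ and $0<\alpha<1$, then as $\delta\to0$ with $\mu$ fixed,*
$$c\sim\left(\frac{\alpha\,\omega^2\,\delta}{2\beta b\,\Gamma(1-\alpha)\int_0^{K_0}e^{\alpha\mu x}\sin^{2+\alpha}(\omega x)\,dx}\right)^{1/\alpha}.$$

*(c) Let $Z_t=e^{-\Lambda t/2}\sum_u\psi(X_u(t))$, the sum being over living particles. Let $\mathbb Q_x$ be the spine measure, which has density $Z_T/Z_0$ on the history $\mathcal F_T$ up to time $T$. Under the hypotheses of Theorem 1, with an absolute constant $C$,*
$$\sup_{E\in\mathcal F_T}\bigl|\mathbb P_x(E\mid\text{survival})-\mathbb Q_x(E)\bigr|\le C\delta\,(1+T/K^3)\qquad\text{for all }x,\ T.$$

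Part (c) gives a spine description up to times $o(K^3/\delta)$, rather than on a fixed time interval.

**A correction to (1.1).** Since $\mathbb E[A(A-1)]-2(m-1)=\mathbb E[(A-1)(A-2)]$, the constant in (1.1) is correct only when $A\in\{1,2\}$ almost surely. By (b), even the order of (1.1) can fail under the hypotheses of [9]. The discrepancy comes from the step ${F^B_K}'(1,y)\sim(m-1)\beta p_K(y)$ in [9], whose left side equals $g(p_K(y))/2$.

Write $\operatorname{sinc}t=(\sin t)/t$, with $\operatorname{sinc}0=1$.

**Theorem 3 (regime II, exact crossover).** *Suppose $\mathbb E[A\log_+^3A]<\infty$. For each $\delta\in(0,\infty]$ there is exactly one function $\Theta_\delta:(-\infty,\delta)\to(0,\rho]$ such that*
$$\begin{gathered}\Theta''-2\Theta'+\Theta=\Theta\,g(\Theta),\qquad \Theta(\delta-)=0\ \text{ if }\delta<\infty,\\ e^{-z}\Theta(z)=a|z|+o(1)\ \text{ as }z\to-\infty,\ \text{ for some }a=a(\delta)>0.\end{gathered}\tag{1.3}$$
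*For each $\delta_0>0$, as $\mu\uparrow1$, uniformly in $K\in[K_0+\delta_0,\infty]$ and $x\in(0,K)$,*
$$p_{\mu,K}(x)\sim\Theta_{K-K_0}(x-K_0)\,\operatorname{sinc}\bigl(\omega(K_0-x)_+\bigr).$$

Under this moment condition, Theorems 1 and 3 give $p(x)$ up to a factor $1+o(1)$, for every starting point and every approach to criticality. The case $K=\infty$, $A\equiv2$ contains Theorems 1 and 2 of [2], and identifies the translate and the constant there.

The next theorem needs no moment condition. Put $\kappa(x)=\min(1,x,K-x)$ and
$$\lambda(L)=\inf_f\int_0^K\Bigl(f'^2+g\bigl(\kappa(x)e^{x-L}\bigr)f^2\Bigr)dx,\qquad L_*=\inf\{L:\lambda(L)<\omega^2\}.$$
The first infimum is over $f\in H^1_0(0,K)$ with bounded support and $\int f^2=1$. Thus $\lambda(L)$ is the principal eigenvalue of an explicit linear operator, and it is nonincreasing in $L$.

**Theorem 4 (every law, logarithmic scale).** *For every offspring law with $1<m<\infty$, as $\mu\uparrow1$, uniformly in $K\in(K_0,\infty]$ and $x\in(0,K)$,*
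$$p(x)=\kappa(x)\exp\bigl\{-(L_*-x)_++o(L_*)\bigr\}.$$

On the half-line we obtain the following classification. Put
$$V(y)=g(e^{-y}),\qquad \tau(y)=\frac{\mathbb E[A;\,A>e^y]}{m-1}.$$

**Theorem 5 (sharp thresholds).** *Let $K=\infty$, fix $x>0$, and let $\mu\uparrow1$.*

*(a) If $\mathbb E[A\log_+^3A]<\infty$, then $p(x)\sim a(\infty)\,xe^xe^{-\pi/\omega}$. Otherwise $p(x)=o(e^{-\pi/\omega})$.*

*(b) $-\log p(x)\sim\pi/\omega$ if and only if $y^2\tau(y)\to0$ as $y\to\infty$.*

*(c) If $y^2\tau(y)\to0$ and $\mathbb E[A\log_+^3A]=\infty$, then*
$$-\log p(x)-\frac\pi\omega\sim\frac1{\omega^2}\int_0^{\pi/\omega}V(y)\sin^2(\omega y)\,dy .$$

*(d) If $\tau(y)\sim by^{-2}$ with $b>0$, then $-\log p(x)\sim j_\nu/\omega$. Here $j_\nu$ is the first positive zero of the Bessel function $J_\nu$, and $\nu=\sqrt{b+1/4}$.*

*(e) If $\tau(y)\sim by^{-\gamma}$ with $b>0$ and $0<\gamma<2$, then $-\log p(x)\sim(b/\omega^2)^{1/\gamma}$.*

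Since $p$ increases with $K$, part (a) shows that the moment condition in Theorem 3 is necessary. As an example of (c), if $\tau(y)\sim by^{-3}$ then $p(x)=\omega^{b+o(1)}e^{-\pi/\omega}$. When the moment condition fails, our results in regime II concern $\log p$ only.

**Related ideas.** The proofs are analytic. For fixed $\mu$, Corollary 2(a) is what bifurcation from a simple eigenvalue [6] leads one to expect, and [9] credits Derrida with a formal analytic derivation. Matching a sine profile to a critical wave is the heuristic of [7].

The $L\log^3L$ condition is known to govern the two-term tail expansion of the derivative martingale; see Buraczewski, Iksanov and Mallein [5], who build on work of Maillard. The condition in Theorem 5(b) is the analogue of Mallein's criterion for the consistent maximal displacement [12]. Treating a log-singular nonlinearity as an inverse-power potential is an idea used for the Bramson delay by Bouin, Henderson and Ryzhik [3, 4].

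## 2. Preliminaries

Clearly $p\le\rho$. Also $p>0$ on $(0,K)$. To see this, apply [9, Theorem 1] to the smaller process with offspring number $\min(A,n)$ in the strip $(0,\min(K,n))$, which is supercritical for large $n$.

Let $\xi$ be the motion of one particle and $\zeta$ its exit time from $(0,K)$. Conditioning on the first branching gives
$$p(x)=\mathbb E_x\int_0^\zeta\beta e^{-\beta t}\bigl(1-G(1-p(\xi_t))\bigr)\,dt .$$
The right side is the Dirichlet resolvent of a bounded function. Hence $p$ is continuous and vanishes at finite endpoints. It follows that $p$ is $C^2$ up to those endpoints, and that
$$p''-2\mu p'+p=p\,g(p).\tag{2.1}$$
With $v=e^{-\mu x}p$ and $q=g(p)$, this reads
$$v''+\omega^2v=qv,\qquad 0\le q\le1.\tag{2.2}$$

We often regard these as linear equations with bounded coefficients. So zeros of nontrivial solutions are simple. Also, by the mean value theorem and Gronwall's inequality, a bound for a solution on one unit interval gives $C^2$ bounds within any fixed distance of that interval.

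Let $\mu>0$. Since $p''-2\mu p'\le0$, the function $p$ is a nonnegative concave function of $e^{2\mu x}$. Therefore
$$p(x)\ge p(x')\bigl(1-e^{-2\mu(K-x)}\bigr)\qquad(x'\le x<K).\tag{2.3}$$
If $K=\infty$, this says that $p$ is nondecreasing. Its limit is then $\rho$, since otherwise (2.1) would force $p'-2\mu p\to-\infty$. The same statements hold for solutions of (1.3), with $\mu=1$ and right endpoint $\delta$.

Concavity of $g$ gives $g(ts)\ge tg(s)$ for $t\le1$ and $g(ts)\le tg(s)$ for $t\ge1$.

Finally, for $s\le 1$ we have $g(s)=2\beta\,\mathbb E[A-(1-(1-s)^A)/s]$. The variable inside the expectation lies between $(A-1/s)_+$ and $\min(A,A^2s)$. So for $0<\epsilon<1$,
$$(1-e^{-\epsilon y})\,\tau((1+\epsilon)y)\le V(y)\le\tau((1-\epsilon)y)+2\beta me^{-\epsilon y}.$$
Consequently, for $\gamma>0$ and $b\ge0$,
$$\int_0^\infty y^2V(y)\,dy<\infty\iff\mathbb E[A\log_+^3A]<\infty,\qquad y^\gamma V(y)\to b\iff y^\gamma\tau(y)\to b.\tag{2.4}$$

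## 3. Proof of Theorem 1 and Corollary 2

In this section all constants are absolute, and $\delta\le\delta_*\le1$ with $\delta_*$ sufficiently small. Since $K_0\ge\pi$, we have $\Lambda\le C\delta/K^3$. Put
$$\phi(x)=\frac K\pi\sin\frac{\pi x}K,\qquad r(x)=\min(x,K-x),\qquad\langle f\rangle=\frac{\int_0^Kf\phi^2}{\int_0^K\phi^2}.$$
Then $2r/\pi\le\phi\le r$ and $|\phi'|\le1$, and (1.2) says $\langle g(c\psi)\rangle=\Lambda$.

The function $h=p/\psi$ extends to a positive continuous function on $[0,K]$. Let $h^+$ and $h^-$ be its maximum and minimum. By (2.2),
$$(\phi^2h')'=(q-\Lambda)\phi^2h,\qquad \phi^2h'=0\ \text{ at }0\text{ and }K.\tag{3.1}$$

**Step 1: $h$ is nearly constant away from the endpoints.** Integrating (3.1) gives
$$\int_0^Kq\phi^2h=\Lambda\int_0^K\phi^2h\le C\delta h^+,\qquad\text{and hence}\qquad|h'|\le C\delta h^+/r^2.\tag{3.2}$$
Since $q\ge0$, (3.1) also gives $h'(x)\ge-C\Lambda h^+x$ for $x\le K/2$. Thus, for such $x$,
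$$h(x)\le h(K/2)+C\Lambda K^2h^+\le h(K/2)+C\delta h^+ .$$
The same argument from the right endpoint gives this bound for $x\ge K/2$. So $h(K/2)\ge(1-C\delta)h^+$. By the derivative bound in (3.2), $h\ge h^+/2$ on $[1,K-1]$.

**Step 2: $h$ is nearly constant everywhere.** Fix $x\in(0,K)$. As $K>3$, there is a unit interval $I\subset[1,K-1]$ all of whose points are within distance $2$ of $x$.

For $t\in I$ we have $r(x)\le3r(t)$ and $h(x)\le2h(t)$. Hence $p(t)\ge c_0p(x)$ for an absolute constant $c_0\in(0,1)$, and so $q(t)\ge c_0q(x)$. Restricting the first integral in (3.2) to $I$ yields
$$\sup q\le C\delta.\tag{3.3}$$

Now (3.1) gives $|h'|\le C\delta h^+r$. Together with (3.2), this gives $|h'|\le C\delta h^+/(1+r^2)$. Integrating, and writing $w=\log h$, we obtain
$$h^+\le e^{C\delta}h^-,\qquad |w'|\le \frac{C\delta}{1+r^2}.\tag{3.4}$$

**Step 3: an energy estimate.** Dividing (3.1) by $h$ and integrating by parts gives
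$$\langle g(p)\rangle-\Lambda=\langle w'^2\rangle.\tag{3.5}$$
The function $g$ may be almost flat over long ranges. To identify $c$, we must therefore compare the error in (3.5) with the slope of $g$. We claim that
$$\langle w'^2\rangle\le C_1\delta\,\langle p\,g'(p)\rangle.\tag{3.6}$$

Let $M(x)=\int_0^x\phi^2h$. By (3.2), $\Lambda=\int q\,dM/M(K)$. So (3.1) gives
$$\phi^2h'(x)=\frac1{M(K)}\int_0^x\!\!\int_x^K\bigl(q(t)-q(u)\bigr)\,dM(u)\,dM(t).$$
As in Hoeffding's covariance identity, bound $|q(t)-q(u)|$ by $\int_t^u|q'|$ and apply Tonelli's theorem:
$$|\phi^2h'(x)|\le\int_0^K|q'(z)|\,\frac{M(x\wedge z)\,\bigl(M(K)-M(x\vee z)\bigr)}{M(K)}\,dz\le h^+\int_0^K|q'(z)|\min\bigl(r(x),r(z)\bigr)^3dz .$$
We also have, for every $R>0$,
$$\int_0^K\frac{\min(r(x),R)^3}{1+r(x)^2}\,dx\le\frac{CR^3}{1+R},$$
and
$$|q'|=p\,g'(p)\Bigl|\mu+\frac{\phi'}\phi+w'\Bigr|\le C\,p\,g'(p)\,\frac{1+r}r .$$
Using (3.4) and then these three bounds,
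$$\int\phi^2w'^2\le\frac{C\delta}{h^-}\int\frac{|\phi^2h'|}{1+r^2}\le C\delta\int|q'|\frac{r^3}{1+r}\le C\delta\int p\,g'(p)\,\phi^2 .$$
This proves (3.6).

**Step 4: identifying the constant.** By (3.5), $\langle g(h^+\psi)\rangle\ge\langle g(p)\rangle\ge\Lambda$. So $c\le h^+$.

Put $\eta=C_1\delta\le1/2$. By monotonicity and concavity of $g$, and then (3.5) and (3.6),
$$\langle g((1-\eta)h^-\psi)\rangle\le\langle g((1-\eta)p)\rangle\le\langle g(p)\rangle-\eta\langle p\,g'(p)\rangle\le\Lambda .$$
So $c\ge(1-\eta)h^-$. With (3.4), this proves Theorem 1. ∎

**Proof of Corollary 2.** By (3.3) and Theorem 1, $\sup c\psi\to0$ as $\delta\to0$, uniformly in $\mu$. Also $\Lambda\sim2\omega^2\delta/K_0$, uniformly in $\mu$.

(a) Here $g(s)\sim\beta\,\mathbb E[A(A-1)]\,s$ as $s\downarrow0$. With $k=\pi/K$,
$$\int_0^Ke^{\mu x}\sin^3(kx)\,dx=\frac{6k^3(e^{\mu K}+1)}{(\mu^2+k^2)(\mu^2+9k^2)} .$$
Substitute these into (1.2), and use $K/K_0\to1$ and $e^{\mu\delta}\to1$.

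(b) The series for $g$ gives
$$g(s)\sim2\beta b\,s^\alpha\int_0^\infty t^{-1-\alpha}(1-e^{-t})\,dt=\frac{2\beta b\,\Gamma(1-\alpha)}{\alpha}\,s^\alpha .$$
Substitute this into (1.2).

(c) By the many-to-one formula, $\mathbb Q_x$ is a probability measure. By Theorem 1, the density of the conditioned law on $\mathcal F_T$ satisfies
$$\frac{1-\prod_u(1-p(X_u(T)))}{p(x)}\le\frac{\sum_up(X_u(T))}{p(x)}\le e^{2C\delta+\Lambda T/2}\,\frac{Z_T}{Z_0}.$$
If two probability measures satisfy $P\le e^\theta Q$, then $|P(E)-Q(E)|\le1-e^{-\theta}\le\theta$ for all $E$. Now use $\Lambda\le C\delta/K^3$. ∎

**Optimality of the error.** Take $A\equiv2$, so that $q=p$, and fix $\mu$. By Theorem 1 and Corollary 2(a), $(q-\Lambda)/\delta$ converges uniformly to a nonconstant function. By (3.1), $h'/(\delta h^+)$ converges locally uniformly on $(0,K_0)$ to a function that is not identically zero. So $\log(h^+/h^-)$ has exact order $\delta$, and no choice of $c$ gives an error $o(\delta)$.

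## 4. Proof of Theorem 3

We treat survival probabilities and solutions of (1.3) together. A *profile* is a function $\Phi$ on $(-K_0,\delta)$, with parameters $(\mu,\delta,a)$, of one of two kinds:

* $3/4\le\mu<1$, $\Phi(z)=p_{\mu,K_0+\delta}(K_0+z)$ and $a=e^{\mu K_0}p'(0)$;
* $\mu=1$, $\omega=0$, $K_0=\infty$, and $\Phi$ is any $(0,\rho]$-valued solution of (1.3), with its constant $a$.

Put $\sigma(y)=y\operatorname{sinc}(\omega y)$. Note that $\sigma(y)/y$ is nonincreasing on $(0,K_0)$.

**Step 1: a uniform tail estimate.** For $0<y<K_0$ let
$$u(y)=e^{\mu y}\Phi(-y),\qquad k(y)=\frac{u(y)}{a\,\sigma(y)},\qquad \hat q(y)=g(\Phi(-y)).$$
Then $u''+\omega^2u=\hat qu$, so $(\sigma^2k')'=\hat q\sigma^2k$.

As $y\uparrow K_0$, we have $k\to1$ and $\sigma^2k'\to0$. For $\mu<1$ this follows from $p(0)=0$ and the definition of $a$. For $\mu=1$, the function $y^2k'$ is increasing, and a nonzero limit would contradict $k=1+o(1/y)$. Hence
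$$-\sigma^2k'(y)=\int_y^{K_0}\hat q\,\sigma^2k .\tag{4.1}$$
So $k$ is nonincreasing and $k\ge1$. Since $\Phi\le1$,
$$a\le a\,k(1)=u(1)/\sigma(1)\le C.\tag{4.2}$$
No moment condition has been used so far.

For $y\ge1$ it follows that $\Phi(-y)\le Cye^{-\mu y}\le Ce^{-y/2}$, and so $\hat q(y)\le CV(y/2)$. By (4.1) and the monotonicity of $k$ and of $\sigma(y)/y$,
$$-(\log k)'(y)\le\frac{\Delta(y)}{y^2},\qquad\text{where }\ \Delta(y):=C\int_y^\infty t^2V(t/2)\,dt .$$
By (2.4), $\Delta$ is finite and decreases to $0$. Integrating from $y$ to $K_0$, every profile satisfies
$$0\le\log\frac{\Phi(-y)}{a\,\sigma(y)e^{-\mu y}}\le\frac{\Delta(y)}y\qquad(1\le y<K_0).\tag{4.3}$$

**Step 2: compactness and existence.** Take profiles $\Phi_n$ with $\mu_n\to1$ and $\delta_n\to\delta\in(0,\infty]$. By (4.2), along a subsequence $a_n\to a\ge0$.

The functions $U_n=\Phi_n/a_n$ solve linear equations with uniformly bounded coefficients. By (4.3) they are uniformly bounded on $[-2,-1]$. So for each $N$ they are uniformly bounded in $C^2$ on the part of $[-N,N]$ where they are defined.

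Along a further subsequence, $U_n\to U\ge0$ in $C^1_{\rm loc}(-\infty,\delta)$. By the equation and (4.3),
$$U''-2U'+U=g(aU)\,U,\qquad e^{-z}U(z)=|z|+o(1)\quad(z\to-\infty).$$
If $a=0$, then $e^{-z}U$ is affine, and hence equal to $-z$. This contradicts $U\ge0$ on $(0,\delta)$. So $a>0$.

The function $\Theta=aU$ is at most $\rho$. It is positive, because an interior zero would be a double zero. If $\delta<\infty$, the uniform $C^2$ bounds give $\Theta(\delta-)=0$. Thus $\Theta$ solves (1.3). Taking profiles of the first kind with $\delta_n=\delta$ proves existence.

**Step 3: uniqueness.** Let $f_1,f_2$ be positive solutions of $f''\mp2f'+f=fg(f)$. Put
$$R=f_1/f_2,\qquad W=e^{\mp2z}f_2^2R',\qquad J=(R-1)W.$$
Then
$$J'=e^{\mp2z}\Bigl[f_2^2R'^2+(R-1)f_1f_2\bigl(g(f_1)-g(f_2)\bigr)\Bigr]\ge0,$$
with strict inequality wherever $R\ne1$.

Suppose $f_1,f_2$ solve (1.3) with the same $\delta$. As $z=-y\to-\infty$, Step 1 gives $R\to a_1/a_2$ and
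$$|W|=a_1a_2\,y^2|k_1'k_2-k_1k_2'|\to0.$$
So $J(-\infty)=0$. There are two cases.

* If $\delta<\infty$, both functions have simple zeros at $\delta$. So $R$ stays bounded and $W\to0$ there. Hence $J\equiv0$ and $R\equiv1$.
* If $\delta=\infty$, then $J\ge0$ shows that $(R-1)^2$ is nondecreasing. Both functions tend to $\rho$ by Section 2, so $R\equiv1$.

This proves uniqueness. In Step 2, therefore, the whole sequence satisfies $a_n\to a(\delta)$ and $\Phi_n\to\Theta_\delta$.

The argument of the second case also applies with the lower sign on $(0,\infty)$, starting from $J(0+)=0$. It shows that there is at most one solution of
$$B''+2B'+B=Bg(B),\qquad 0<B\le\rho,\qquad B(0+)=0,\qquad B(\infty)=\rho.\tag{4.4}$$

**Step 4: uniformity.** Take profiles as in Step 2, and points $z_n$ in their domains. Suppose that $z_n\to z\in[-\infty,\delta]$ and $t_n:=\delta_n-z_n\to t\in[0,\infty]$. Put
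$$Q_n=\frac{\Phi_n(z_n)}{\operatorname{sinc}(\omega_n(-z_n)_+)}.$$
We determine the asymptotics of $Q_n$ in each possible case.

1. *$z=-\infty$.* For $\mu<1$ we have $(1-\mu)K_0\le\pi\omega$. So (4.3) gives $Q_n\sim a(\delta)|z_n|e^{z_n}$.

2. *$-\infty<z<\delta$.* Then $Q_n\to\Theta_\delta(z)>0$.

3. *$z=\delta<\infty$.* The uniform $C^2$ bounds give $Q_n\sim|\Theta_\delta'(\delta-)|\,t_n$, and $\Theta_\delta'(\delta-)\ne0$.

4. *$z=\delta=\infty$ and $t=\infty$.* By (2.3), $\liminf Q_n\ge\Theta_\infty(N)$ for every $N$. So $Q_n\to\rho$.

5. *$z=\delta=\infty$ and $t<\infty$.* The functions $s\mapsto\Phi_n(\delta_n-s)$ are precompact in $C^1_{\rm loc}[0,\infty)$. By (2.3), as in case 4, every limit lies between $\rho(1-e^{-2s})$ and $\rho$. So every limit is the unique solution $B$ of (4.4). Since $B'(0)>0$, we get $Q_n\sim B(t_n)$.

In each case the answer depends only on the sequence $(\delta_n,z_n)$. Apply this once to $p_{\mu_n,K_n}$ and once to the profiles $\Theta_{\delta_n}$, with the same $\delta_n$ and $z_n$. The ratio of the two values of $Q_n$ tends to $1$.

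Every sequence with $\mu_n\to1$ and $\delta_n\ge\delta_0$ has a subsequence of the type just considered. This proves the uniform statement. ∎

## 5. Proof of Theorem 4

Fix the offspring law, and let
$$F=\log(p/\kappa),\qquad \ell=-\log p'(0)=-F(0+).$$
By (4.2), $\ell\ge\mu K_0-C$. So $\ell\to\infty$ as $\mu\uparrow1$, uniformly in $K$. Constants $C_\epsilon$ below depend only on $\epsilon$ and the law.

**Step 1: $F$ is Lipschitz.** Suppose $v''\le\epsilon^2v$ on a bounded interval $(0,X)\subset(0,K)$. The Wronskian $v'S-vS'$ is then nonincreasing, both for $S=\sinh(\epsilon x)$ and for $S=\sinh(\epsilon(X-x))$. The first Wronskian vanishes at $0$, and the second is nonnegative at $X$. Hence
$$-\epsilon\coth(\epsilon(X-x))\le \frac{v'(x)}{v(x)}\le\epsilon\coth(\epsilon x),\quad\text{and so}\quad\Bigl|\frac{v'(x)}{v(x)}\Bigr|\le\epsilon+\frac1{\min(x,X-x)}.\tag{5.1}$$

We always have $|v''|\le v$. Taking $\epsilon=1$ gives $|v'/v|\le2$ wherever $\kappa=1$. For $x\le1$, the same comparison with $\sin x$ gives $\cot x\le v'/v\le\coth x$, so $|v'/v-1/x|\le1$. The analogous bound holds near a finite $K$.

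Therefore $F$ is $3$-Lipschitz. Since $F\le0$ wherever $\kappa=1$, we also have $F\le3$.

**Step 2: the shape of $F$.** Fix $\epsilon\in(0,1/10)$ and take $\mu\ge1-\epsilon$. Let $x_0$ be the first point at which $q=\epsilon^2$, or $x_0=K$ if there is none. Then $x_0<\infty$, because $q\to1$ when $K=\infty$.

By (5.1) with $X=x_0$, we have $|F'-1|\le3\epsilon$ on $[1/\epsilon,x_0-1/\epsilon]$. With Step 1, this gives
$$|F(x')-F(x)-(x'-x)|\le3\epsilon(x'-x)+C_\epsilon\qquad(0\le x\le x'\le x_0).\tag{5.2}$$
If $x_0<K$, then $p(x_0)=g^{-1}(\epsilon^2)$, and (2.3) gives
$$|F|\le C_\epsilon\quad\text{on }[x_0,K).\tag{5.3}$$

From (5.2) and $F\le3$ we get $(1-3\epsilon)x_0\le\ell+C_\epsilon$. If $x_0<K$, then (5.3) also gives $(1+3\epsilon)x_0\ge\ell-C_\epsilon$. Combining these bounds,
$$|F(x)+(\ell-x)_+|\le C\epsilon\ell+C_\epsilon\qquad\text{on }(0,K),$$
with $C$ absolute. Since $\epsilon$ is arbitrary,
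$$F(x)=-(\ell-x)_++o(\ell),\qquad\text{uniformly in }K\text{ and }x.\tag{5.4}$$

**Step 3: $L_*\sim\ell$.** Fix $\eta>0$ and take $\mu$ close to $1$. Write $q_L=g(\kappa e^{x-L})$.

For the lower bound, let $L=(1-\eta)\ell$. By (5.4), $q\le q_L$ on $(0,K)$. For $f\in C_c^\infty(0,K)$, equation (2.2) gives
$$\int \bigl(f'^2+(q-\omega^2)f^2\bigr)=\int v^2\bigl((f/v)'\bigr)^2\ge0 .$$
Hence $\lambda(L)\ge\omega^2$, and so $L_*\ge(1-\eta)\ell$.

For the upper bound, let $L=(1+2\eta)\ell$ and $N=(1+\eta)\ell$. On $(0,N\wedge K)$, (5.4) gives $q_L<q$. On the same interval, $q_L\le g(e^{-\eta\ell})\le1/4$.

If $K\le N$, the test function $v$ shows that $\lambda(L)<\omega^2$.

If $K>N$, then $F$ changes by $o(\ell)$ over $[\ell,N-2]$, where $\kappa=1$. So some $x_1$ in this interval satisfies
$$\frac{v'(x_1)}{v(x_1)}=F'(x_1)-\mu\le-\frac34.$$
Let $f$ equal $v$ on $[0,x_1]$, decrease linearly to $0$ on $[x_1,x_1+2]$, and vanish afterwards. Integrating by parts on $[0,x_1]$,
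$$\int\bigl(f'^2+(q_L-\omega^2)f^2\bigr)\le v(x_1)v'(x_1)+v(x_1)^2\Bigl(\frac12+\frac16\Bigr)<0 .$$
So again $\lambda(L)<\omega^2$.

In both cases $L_*\le(1+2\eta)\ell$. Hence $L_*\sim\ell$ uniformly in $K$, and (5.4) proves the theorem. ∎

## 6. Proof of Theorem 5

Now $K=\infty$. Since $F$ is Lipschitz, $-\log p(x)=\ell+O(1)$ for fixed $x$. By (2.4), the hypotheses may be stated in terms of $V$ instead of $\tau$.

### Part (a)

The first assertion follows from Theorem 3.

For the second, use the notation of Step 1 in Section 4. We have $p(x)\asymp p'(0)=ae^{-\mu K_0}\sim ae^{-K_0}$, so it suffices to show that $a\to0$.

As $y\downarrow0$, $-a\sigma^2k'=u\sigma'-u'\sigma\to p(K_0)\le1$. Since $k\ge1$, (4.1) gives
$$a\int_0^{K_0}\hat q\,\sigma^2\le1 .$$
Suppose $a\ge a_0\in(0,1)$ along a sequence $\mu\uparrow1$. On $[1,K_0/2]$ we have $\sigma(y)\ge y/2$ and $\Phi(-y)\ge a_0e^{-y}/2$, and so $\hat q\ge a_0V/2$. Hence
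$$\int_1^{K_0/2}y^2V(y)\,dy\le8/a_0^2.$$
Letting $K_0\to\infty$ and using (2.4) gives $\mathbb E[A\log_+^3A]<\infty$.

### Parts (b) and (d)

Rescaling by $x=Lt$ gives
$$L^2\lambda(L)=\inf_f\int_0^\infty\bigl(f'^2+U_Lf^2\bigr)\,dt,\qquad U_L(t)=L^2g\bigl(\kappa(Lt)e^{-L(1-t)}\bigr).$$
For $L\ge1$ we have $U_L\ge L^2$ on $[1,\infty)$, because $g(1)\ge1$.

Suppose $y^2V(y)\to b\in[0,\infty)$. Then $U_L(t)\to b/(1-t)^2$ locally uniformly on $(0,1)$. We claim that
$$\lim_{L\to\infty}L^2\lambda(L)=\inf_{\substack{f\in H_0^1(0,1)\\ \int f^2=1}}\int_0^1\Bigl(f'^2+\frac{bf^2}{(1-t)^2}\Bigr)dt=j_\nu^2 .\tag{6.1}$$

The upper bound follows by using test functions in $C_c^\infty(0,1)$.

For the lower bound, take near-minimisers $f_L$. They are bounded in $H^1(0,\infty)$ and satisfy $\int_1^\infty f_L^2\to0$. Along a subsequence they converge, weakly in $H^1$ and locally uniformly, to an element of $H_0^1(0,1)$ of unit norm. Weak lower semicontinuity and Fatou's lemma give the bound.

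The last equality in (6.1) holds because $\sqrt{1-t}\,J_\nu(j_\nu(1-t))$ is a positive eigenfunction.

By (6.1) and Section 5, $\ell\sim L_*\sim j_\nu/\omega$. This proves (d). Since $j_{1/2}=\pi$, it also proves sufficiency in (b).

For necessity in (b), suppose $L_n^2V(L_n)\ge b>0$ along a sequence $L_n\to\infty$. As $V$ is decreasing, $U_{L_n}\ge b$ on $[1/L_n,1]$. The lower-bound argument then gives
$$\liminf L_n^2\lambda(L_n)\ge\pi^2+b.$$
Choose $\omega_n^2=(\pi^2+b/2)/L_n^2$. For large $n$ we get $L_*\ge L_n$, so $\liminf\omega_n\ell>\pi$.

### Part (e)

We have $q_L\ge V(L)$ on $[1,\infty)$, and $\int_0^1f^2\le\int_0^1f'^2$ when $f(0)=0$. So $\lambda(L)\ge V(L)$ once $V(L)\le1$.

For $\eta\in(0,1)$, a sine test function on $(0,\eta L)$ gives
$$\lambda(L)\le\frac{\pi^2}{\eta^2L^2}+V((1-\eta)L).$$
Since $\gamma<2$, these bounds give $\lambda(L)\sim bL^{-\gamma}$. Hence $\ell\sim L_*\sim(b/\omega^2)^{1/\gamma}$.

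### Part (c)

Let $I=\int_0^{K_0}V\sigma^2$, where $\sigma(y)=\sin(\omega y)/\omega$. By (2.4), $I\to\infty$. We must show that $\ell-K_0\sim I$.

Fix $\epsilon\in(0,1/10)$ and take $\mu$ close to $1$. By (5.3) and the mean value theorem, there is $x_1\in[x_0,x_0+C_\epsilon]$ with $v'(x_1)/v(x_1)\in[-2,-1/2]$. By (5.2) and (5.3),
$$|F(x_1-y)+y|\le3\epsilon y+C_\epsilon\qquad(0\le y\le x_1).\tag{6.2}$$

**Prüfer variables.** Put $\tilde v(y)=v(x_1-y)$ and $\tilde q(y)=q(x_1-y)$. Define $R(y)>0$ and $Y(y)\in(0,K_0]$ by
$$\tilde v=R\,\sigma(Y),\qquad \tilde v'=R\cos(\omega Y).$$
By (2.2),
$$Y'=1-\tilde q\,\sigma(Y)^2,\qquad(\log R)'=\tilde q\,\sigma(Y)\cos(\omega Y).\tag{6.3}$$
The choice of $x_1$ and the boundary condition $v(0)=0$ give
$$Y(0)\le2,\qquad\log R(0)=-\mu x_1+O_\epsilon(1),\qquad Y(x_1)=K_0,\qquad\log R(x_1)=-\ell .$$
Integrating the first equation in (6.3),
$$D:=\int_0^{x_1}\tilde q\,\sigma(Y)^2\,dy=x_1-K_0+O(1).\tag{6.4}$$

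**Estimating $D$.** By (6.2) there is $y_\epsilon$, independent of $\mu$, such that for $y\ge y_\epsilon$,
$$V((1+4\epsilon)y)\,\mathbf 1_{\{y\le x_1-1\}}\le\tilde q(y)\le V((1-4\epsilon)y).\tag{6.5}$$

We have $\sigma(Y)\le Y\le y+2$ and $y^2V(y)\to0$. So, after enlarging $y_\epsilon$, (6.3) gives $1-\epsilon\le Y'\le1$ for $y\ge y_\epsilon$. After enlarging it again, $|Y-y|\le2\epsilon y$ for $y\ge y_\epsilon$. Also, since $Y'\le1$, the inequality $Y\le K_0-1$ implies $y\le x_1-1$.

Put $\theta=(1+2\epsilon)/(1-4\epsilon)$. For $y\ge y_\epsilon$, (6.5) now gives
$$V(\theta Y)\,\mathbf 1_{\{Y\le K_0-1\}}\le\tilde q\le V(Y/\theta).$$
Change variables from $y$ to $Y$ on $[y_\epsilon,x_1]$. Since $K_0/\theta\le K_0-1$ for $\mu$ near $1$,
$$\int_0^{K_0/\theta}V(\theta Y)\sigma(Y)^2dY-C_\epsilon\le D\le\frac1{1-\epsilon}\int_0^{K_0}V(Y/\theta)\sigma(Y)^2dY+C_\epsilon .$$
We have $0\le\sigma(\theta t)\le\theta\sigma(t)$ for $0\le t\le K_0/\theta$. Therefore
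$$\theta^{-3}I-C_\epsilon\le D\le\frac{\theta^3}{1-\epsilon}\,I+C_\epsilon.\tag{6.6}$$
In particular $D\to\infty$.

**Conclusion.** The function $V$ is integrable, so (6.5) gives $\int_0^{x_1}\tilde q\le C_\epsilon$. By the second equation in (6.3) and the Cauchy–Schwarz inequality,
$$|\log R(x_1)-\log R(0)|\le C_\epsilon\sqrt D.$$
Hence $\ell=\mu x_1+O_\epsilon(\sqrt D)$. By (6.4) and $(1-\mu)K_0\to0$, we obtain $\ell-K_0\sim D$. Now apply (6.6), and let $\mu\uparrow1$ and then $\epsilon\downarrow0$. This gives $\ell-K_0\sim I$. ∎

## References

1. J. Bérard and J.-B. Gouéré, *Survival probability of the branching random walk killed below a linear boundary*, Electron. J. Probab. 16 (2011); arXiv:0911.3755.
2. J. Berestycki, N. Berestycki and J. Schweinsberg, *Survival of near-critical branching Brownian motion*, J. Stat. Phys. 143 (2011), 833–854.
3. E. Bouin and C. Henderson, *The Bramson delay in a Fisher-KPP equation with log-singular non-linearity*, arXiv:2009.00698.
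4. E. Bouin, C. Henderson and L. Ryzhik, *The Bramson delay in the non-local Fisher-KPP equation*, arXiv:1710.03628.
5. D. Buraczewski, A. Iksanov and B. Mallein, *On the derivative martingale in a branching random walk*, Ann. Probab. 49 (2021); arXiv:2002.05215.
6. M. G. Crandall and P. H. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971), 321–340.
7. B. Derrida and D. Simon, *The survival probability of a branching random walk in presence of an absorbing wall*, Europhys. Lett. 78 (2007); arXiv:cond-mat/0703353.
8. N. Gantert, Y. Hu and Z. Shi, *Asymptotics for the survival probability in a killed branching random walk*, Ann. Inst. H. Poincaré Probab. Statist. 47 (2011); arXiv:0811.0262.
9. S. C. Harris, M. Hesse and A. E. Kyprianou, *Branching Brownian motion in a strip: survival near criticality*, Ann. Probab. 44 (2016), 235–275. Statements and theorem numbers are quoted from arXiv:1212.1444.
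10. H. Kesten, *Branching Brownian motion with absorption*, Stochastic Process. Appl. 7 (1978), 9–47.
11. B. Mallein, *Branching random walk with selection at critical rate*, arXiv:1502.07390.
12. B. Mallein, *Necessary and sufficient conditions for the convergence of the consistent maximal displacement of the branching random walk*, arXiv:1510.00602.
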